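# Relativistic superfluid hydrodynamics up to the critical velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature expansion of the two-fluid equation of state becomes singular when the superflow approaches the speed of sound $c$. We resum this expansion for any relativistic superfluid in three dimensions whose Landau velocity is set by a convex phonon branch, without assuming weak coupling. The thermal pressure is given for all superflows by one universal function and crosses over from $T^4$ to $T^{8/3}$. The uniform superflow becomes unstable at a velocity $v_c$ with $c-v_c\propto T^{4/3}$, and we obtain the coefficient in closed form. For the weakly coupled $\varphi^4$ model we extend $v_c$ to all temperatures below the critical region, with a controlled error. At $v_c$ the entrainment coefficient scales as $T^{1/3}$, and the velocity of second sound as $T^{2/3}$ along the flow and $T^{1/3}$ across it.

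## 1. Introduction and summary

A warm superfluid has two rest frames, that of the condensate and that of the thermal excitations. As their relative velocity $v$ approaches $c$, phonons moving against the superflow cost less and less energy in the thermal frame. The phonon gas turns into a narrow, highly populated beam, and eventually the uniform state is lost. We ask how the two-fluid description behaves on the way, and where it ends.

On the microscopic side, Alford, Mallavarapu, Schmitt and Stetina [1,2] computed the generalized pressure $\Psi$ of a weakly coupled $\varphi^4$ model through order $T^6$. From it they derived the entrainment coefficient and the sound velocities. The $T^4$ term is known for an arbitrary equation of state [3–5]. The expansion parameter of this series is $T^2/(c-v)^3$, however, and each term diverges at $v=c$. Large superflows at nonzero temperature have been treated numerically in the Hartree approximation, with the Goldstone theorem imposed by hand [6,7], and non-relativistically in a random phase approximation [8].

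On the macroscopic side, the stability criterion is known [9–11]. The uniform state is lost when the longitudinal stiffness

$$\chi\equiv-\left.\frac{\partial^2\Psi}{\partial\xi^2}\right|_{T,\mu},\qquad \xi\equiv|\nabla\psi| ,\tag{1.1}$$

changes sign. Here $\psi$ is the phase of the condensate, and $T,\mu,\xi$ are measured in the normal-fluid rest frame. This criterion has been evaluated in the phonon-roton model [9] and in holography [10,11]. Phonon gases with drift velocities close to $c$, and their second sound, have been studied for helium [12]; the non-relativistic counterparts of Eqs. (2.4) and (5.8) below should be regarded as known. To our knowledge the following results are new.

- The temperature expansion is resummed into Eq. (3.1), whose error is small uniformly in $v$, at any coupling.

- Let $n$ be the zero-temperature charge density and $\sigma$ the chemical potential in the superfluid frame, and write the phonon dispersion as $ck+ak^3+\ldots$ with $a>0$. Then

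$$v_c=c-\frac{\Gamma(\frac43)\,\zeta(\frac43)}{24\pi^2}\,\frac{G^2}{n\sigma}\left(\frac{T\sqrt{1-c^2}}{a}\right)^{4/3}+O(T^2\ln T),\qquad G\equiv1-c^2+\sigma c\,\frac{dc}{d\sigma}.\tag{1.2}$$

- In the $\varphi^4$ model, Eq. (4.5) gives $v_c$ from $T=0$ up to the critical region around $T_c$. For massless bosons it starts as $v_0-0.235\,\lambda\,(T/\mu)^{4/3}$, where $v_0=1/\sqrt3+O(\lambda)$.

- We obtain the entrainment coefficient and the sound velocities up to $v_c$. First and second sound exchange their roles as the superflow grows.

Along the way we write the $T^6$ term of Ref. [1] in Lorentz scalars and correct the angular dependence of second sound found in Refs. [1,2].

Our derivations are perturbative. One-loop integrals are evaluated explicitly, and higher loops are estimated order by order through power counting; no nonperturbative bound is claimed. As in Refs. [1–7], we neglect vortex nucleation and dissipation, so $v_c$ is the limit of metastability of the uniform flow.

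## 2. Condensate and thermal pressure

The state is specified by two constant four-vectors, $\partial^\mu\psi$ and $\beta^\mu$, the latter being the normal-fluid four-velocity divided by $T$. With $\gamma=(1-v^2)^{-1/2}$ we have $\sigma=\sqrt{\partial_\mu\psi\,\partial^\mu\psi}=\mu/\gamma$ and $\xi=\mu v$. In the superfluid frame,

$$\beta^\mu=\frac{(1,\mathbf w)}{\tau},\qquad \tau\equiv\frac T\gamma,\qquad \mathbf w=-\mathbf v_s ,\qquad |\mathbf w|=v ,$$

and we choose the $x$ axis along $\mathbf w$.

The zero-temperature pressure $P_0(\sigma)$ determines $n=P_0'$ and $c^2=n/(\sigma n')$. We assume that $0<c<1$, that $G\ne0$, and that the phonon is the only gapless excitation, with

$$\epsilon=ck+ak^3+O(k^5\ln k),\qquad a>0 .\tag{2.1}$$

We also assume that $\epsilon-ck$ is bounded below by a positive constant for all excitations other than long-wavelength phonons. Landau's velocity is then $c$.

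Our example is $\mathcal L=\partial_\mu\varphi\,\partial^\mu\varphi^*-m^2|\varphi|^2-\lambda|\varphi|^4$. At tree level $P_0=M^4/(4\lambda)$ with $M^2=\sigma^2-m^2$. In the normal-fluid frame the determinant of the inverse propagator is [2]

$$K^2(K^2+2M^2)+4(\mu\omega_n+i\boldsymbol\xi\cdot\mathbf k)^2,\qquad K^2\equiv\omega_n^2+\mathbf k^2 ,\tag{2.2}$$

with Matsubara frequencies $\omega_n$. In the superfluid frame its zeros are

$$\epsilon_\pm^2=k^2+D\pm\sqrt{D^2+4\sigma^2k^2},\qquad D\equiv3\sigma^2-m^2 .$$

Expanding $\epsilon_-$, we find

$$c^2=\frac{M^2}{D},\qquad a=\frac{(1-c^2)^3}{8c\sigma^2},\qquad n\sigma=\frac{2c^2\sigma^4}{\lambda(1-c^2)},\qquad G=\frac32(1-c^2)^2 .\tag{2.3}$$

The assumptions hold, since $\sqrt{D^2+4\sigma^2k^2}<D+2\sigma^2k^2/D$ implies $\epsilon_->ck$.

We write $\Psi=P_0+p$. At one loop, each branch contributes $-T\int\frac{d^3k'}{(2\pi)^3}\ln(1-e^{-\epsilon'/T})$ to $p$, where primes refer to the normal-fluid frame. The dispersion is simpler in the superfluid frame, so we substitute

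$$\epsilon'=\gamma(\epsilon-\mathbf w\cdot\mathbf k),\qquad d^3k'=\gamma\,(1-\mathbf w\cdot\nabla_k\epsilon)\,d^3k .$$

Any function of $\epsilon-\mathbf w\cdot\mathbf k$ multiplied by $\nabla_k\epsilon-\mathbf w$ is a total derivative. The Jacobian can therefore be replaced by $\gamma(1-v^2)=1/\gamma$, and

$$\begin{aligned}p&=-\tau\sum\int\frac{d^3k}{(2\pi)^3}\ln\left(1-e^{-(\epsilon-\mathbf w\cdot\mathbf k)/\tau}\right)\\&=\frac{\tau^2}{4\pi^2v}\sum\int_0^\infty dk\,k\left[\mathrm{Li}_2\big(e^{-(\epsilon-vk)/\tau}\big)-\mathrm{Li}_2\big(e^{-(\epsilon+vk)/\tau}\big)\right].\end{aligned}\tag{2.4}$$

The sum runs over the branches. We regard $p$ as a function of $\tau,v,\sigma$ and denote derivatives by subscripts. In particular, $S\equiv p_\tau$ and $\Pi\equiv p_v$ are the entropy and momentum densities in the superfluid frame. The first line of Eq. (2.4) shows that $p$ is strictly convex in $(\tau,\mathbf w)$, because $-\ln(1-e^{-y})$ is strictly convex in $y$.

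## 3. Resummation of the temperature expansion

At low temperature only the phonon contributes. We insert $\epsilon=ck+ak^3$ into Eq. (2.4), without expanding in $a$, and set $k=(\tau/a)^{1/3}q$. This gives

$$p=\frac{\tau^4}{4\pi^2v\,\Delta_T^2}\left[F\!\left(\frac{c-v}{\Delta_T}\right)-F\!\left(\frac{c+v}{\Delta_T}\right)\right],\qquad \Delta_T\equiv(a\tau^2)^{1/3},\tag{3.1}$$

with the universal function

$$F(z)\equiv\int_0^\infty dq\,q\;\mathrm{Li}_2\big(e^{-zq-q^3}\big),\qquad F''(z)=\int_0^\infty\frac{q^3\,dq}{e^{zq+q^3}-1}.\tag{3.2}$$

Thermal momenta obey $k\lesssim(\tau/a)^{1/3}$ for all $v\le c$. The omitted term in Eq. (2.1) thus causes a relative error of at most $O(T^{2/3}\ln T)$. We abbreviate $\Delta\equiv c-v$.

For large $z$ we expand the dilogarithm and then the exponential in $q^3$, obtaining the asymptotic series

$$F(z)\simeq\sum_{j\ge0}\frac{(-1)^j(3j+1)!\,\zeta(2j+4)}{j!\,z^{3j+2}} .$$

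Its first two terms yield, for $\Delta\gg\Delta_T$,

$$p\simeq\frac{\pi^2c\,\tau^4}{90(c^2-v^2)^2}-\frac{4\pi^4a\,\tau^6}{315}\,\frac{5c^4+10c^2v^2+v^4}{(c^2-v^2)^5}.\tag{3.3}$$

With $c^2=1/3$ and $a=1/(9\sqrt3\,\sigma^2)$ this reproduces the $T^4$ and $T^6$ terms of Ref. [1].

At $z=0$, the function and its first two derivatives are finite. We write $F(0)=f_0$, $F'(0)=-f_1$, $F''(0)=f_2$ and integrate term by term:

$$f_0=\tfrac13\Gamma(\tfrac23)\zeta(\tfrac83)\simeq0.5796,\qquad f_1=\frac{\pi^2}{18},\qquad f_2=\tfrac13\Gamma(\tfrac43)\zeta(\tfrac43)\simeq1.0719 .\tag{3.4}$$

The first singularity comes from $q\sim\sqrt z$, where the Bose function is classical:

$$F''(z)-f_2\simeq-z\int_0^\infty\frac{dq}{z+q^2}=-\frac\pi2\sqrt z .\tag{3.5}$$

For $\Delta\ll\Delta_T$ the second term in Eq. (3.1) is negligible. With $\bar p\equiv\tau^4/(4\pi^2c\Delta_T^2)\propto\tau^{8/3}$ we then have

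$$\begin{gathered}p=f_0\bar p,\qquad S=\frac{8f_0\bar p}{3\tau},\qquad \Pi=\frac{f_1\bar p}{\Delta_T}=\frac{\tau^2}{72\,ca},\\ p_{\tau\tau}=\frac{40f_0\bar p}{9\tau^2},\qquad p_{\tau v}=\frac{2f_1\bar p}{\tau\Delta_T},\qquad p_{vv}=\frac{f_2\bar p}{\Delta_T^2}.\end{gathered}\tag{3.6}$$

None of these quantities diverges at Landau's velocity. The one that matters for stability is $p_{vv}\propto T^{4/3}$.

We now show that phonon interactions do not change these results. The low-energy Lagrangian is $P_0(\sqrt{\partial_\mu\psi\,\partial^\mu\psi})$ plus terms with more derivatives [13], so every field carries at least one derivative. For $\Delta\lesssim\Delta_T$ the energy in the Bose distribution is

$$E\equiv\epsilon-vk_x\simeq\Delta\,k_x+ak_x^3+\frac{ck_\perp^2}{2k_x}.\tag{3.7}$$

In units of the microscopic scale, and with $\eta\equiv T^{1/3}$, thermal phonons therefore have

$$k_x\sim\eta,\qquad k_\perp\sim\eta^2,\qquad \omega-vk_x\sim\eta^3 .$$

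This is the Kadomtsev–Petviashvili scaling, familiar from transonic solitary waves in condensates [14].

Each loop gives a factor $\eta^8$. Each propagator, proportional to $1/[k_x(\omega-vk_x-E)]$, gives $\eta^{-4}$. A vertex with $\ell$ legs gives at most $\eta^\ell$. A connected vacuum diagram with $V$ vertices has $I=\frac12\sum\ell$ lines and $I-V+1$ loops, and is thus of order

$$\eta^{\,8+\sum(3\ell-8)} .\tag{3.8}$$

Every vertex raises the power. The largest correction has two cubic vertices and is of relative order $\eta^2=T^{2/3}$, up to a logarithm.

For $\Delta\gg\Delta_T$ the same counting applies with $k_x\sim T/\Delta$ and $k_\perp^2\sim\Delta k_x^2$. It gives a relative correction $T^4/\Delta^5$, up to a logarithm, which is smaller still. Phonons outside the beam have $k\sim T$ and contribute only at order $T^4$. Zero-temperature subdiagrams renormalize $P_0$, $c$ and $a$, and generate the remainder in Eq. (2.1).

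Equation (3.1), with the physical values of $c$ and $a$, therefore holds at any coupling. There remain static modes with $k_x\ll\eta$, which affect the stiffness very close to its zero. We treat them in the next section.

## 4. Critical velocity

At fixed $T$ and $\mu$ we have $\sigma=\sqrt{\mu^2-\xi^2}$ and $v=\xi/\mu$. The condensate contributes to Eq. (1.1) the amount

$$\chi_0=\frac{n\gamma^2}{\sigma}\left(1-\frac{v^2}{c^2}\right)\simeq\frac{2n\gamma^2}{\sigma c}\,\Delta ,$$

where the last form holds near $v=c$. There we also have $\partial\Delta/\partial\xi=-\gamma G/\sigma$.

A derivative of $p$ with respect to $\Delta$ gains a factor $1/\Delta_T$, while derivatives with respect to its other arguments do not. Hence $\partial^2p/\partial\xi^2=(\gamma G/\sigma)^2p_{vv}+O(T^2)$. For $\Delta=O(T^{4/3})$ we obtain

$$\chi=\frac{2n\gamma^2}{\sigma c}\left[\Delta-\kappa\,p_{vv}+O(T^2)\right],\qquad \kappa\equiv\frac{cG^2}{2n\sigma}.\tag{4.1}$$

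The transverse stiffness, $n/\sigma+O(T^2)$, stays positive. From Eqs. (3.1) and (3.6),

$$\kappa\,p_{vv}=\Delta_c\,\frac{F''(\Delta/\Delta_T)}{f_2},\qquad \Delta_c\equiv\frac{f_2\,G^2}{8\pi^2n\sigma}\left(\frac\tau a\right)^{4/3}.\tag{4.2}$$

Because $F''$ decreases, $\Delta-\kappa p_{vv}$ has exactly one zero. Because $\Delta_c/\Delta_T\propto T^{2/3}\to0$, this zero lies at $\Delta\simeq\Delta_c$, which is the leading term of Eq. (1.2). The instability thus occurs deep inside the region $\Delta\ll\Delta_T$, which no finite order of the temperature expansion describes. The mechanism is the one by which an irrelevant coupling shifts a phase boundary near a quantum critical point [15].

To find the error we need the static modes. By Eq. (3.7) their propagator is

$$\left(\Delta\,k_x^2+ak_x^4+\tfrac c2k_\perp^2\right)^{-1},$$

and their leading vertex is $(\partial_x\delta\psi)^3$. At $k_x\sim q$ and $k_\perp\sim q^2$, each additional loop brings a measure $Tq^5$, two vertices $q^6$ and three propagators $q^{-12}$. It therefore costs a factor $T/q$, and the $L$-loop correction to $\Delta$ from this scale is $q^2(T/q)^L$.

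For $L=1$ the upper end $q\sim\eta$ dominates and gives $\Delta_c\sim T\eta$. For $L=2$ the result is $T^2$ times a logarithm. Higher orders are dominated by the lower end.

As in mass renormalization, we write $\Delta=\Delta_R+\Delta_c$, keep $\Delta_R$ in the propagator, and treat $\Delta_c$ as a counterterm. This cancels the one-loop subdivergences and cuts off the infrared at $q\sim\sqrt{\Delta_R/a}$. Using Eq. (3.5),

$$\frac{\sigma c}{2n\gamma^2}\,\chi=\Delta_R\left[1+O\!\left(\frac{T}{\sqrt{\Delta_R}}\right)\right]+O(T^2\ln T).\tag{4.3}$$

For $\Delta_R\gg T^2|\ln T|$ the stiffness is positive. For $-\Delta_R\gg T^2|\ln T|$ the modes with $k_x^2<-\Delta_R/a$ have negative energy, and loops at that scale are too small to compensate. This gives the remainder in Eq. (1.2). The same window limits how sharply $v_c$ can be defined in perturbation theory.

In the $\varphi^4$ model we can drop the restriction to low temperatures. We fix $m/\mu<1$, set $t\equiv T/\mu$, and start from the tree-level relation $\lambda\chi_0=\mu^2-m^2-3\xi^2$. The subtraction just described now becomes a mass counterterm. To evaluate $\chi$ at the velocity $v$, we use in the propagator the mass $\tilde m^2=\mu^2(1-3v^2)$, for which this velocity is marginal. The difference $m^2-\tilde m^2$ is counted as one loop. We define

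$$h(t,v)\equiv\frac1{\mu^2}\left.\frac{\partial^2p}{\partial\xi^2}\right|_{T,\mu,\tilde m},\tag{4.4}$$

where $p$ is the single integral (2.4) summed over $\epsilon_\pm$, and the value of $\tilde m$ is inserted after differentiating.

The one-loop vacuum term can be absorbed into the zero-temperature critical velocity $v_0$ at the given $\mu$, which obeys $3v_0^2=1-m^2/\mu^2+O(\lambda)$. The condition $\chi=0$ then reads

$$3\,(v_0^2-v_c^2)=\lambda\,h(t,v_c)+O\!\left[\lambda^2\ln\lambda\;(t^{4/3}+t^2)\right].\tag{4.5}$$

For $t\lesssim1$ the error follows from the loop expansion and Eq. (4.3). For $t\gg1$ the non-static modes can be integrated out perturbatively [16]. This leaves a three-dimensional $\varphi^4$ theory with coupling $\lambda T$, whose thermal mass is taken care of by the counterterm. Its loop expansion parameter is $\lambda t/v_c$, and the two-loop term in $\lambda\chi$ is $O(\lambda^2T^2\ln\lambda)$. Equation (4.5) thus holds whenever $v_c\gg\lambda t$, which excludes only the critical region around $T_c$.

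Both limits of $h$ can be computed. For $t\ll1$, Eqs. (2.3) and (3.6) give $h=9f_2v^{1/3}t^{4/3}/\pi^2$, so that

$$v_c\simeq v_0-\frac{\Gamma(\frac43)\zeta(\frac43)}{2\pi^2}\,\frac{\lambda}{v_0^{2/3}}\left(\frac T\mu\right)^{4/3}.\tag{4.6}$$

For $t\gg1$ we take $-\frac12$ times the sum-integral of the logarithm of Eq. (2.2), in dimensional regularization. In the non-static terms we expand to first order in $M^2$ and in $(\mu\omega_n+i\boldsymbol\xi\cdot\mathbf k)^2$. The sum-integrals of $1/K^2$, $k_x^2/K^4$ and $\omega_n^2/K^4$ are $T^2/12$, $T^2/24$ and $-T^2/24$. The $\xi$-dependent part of the pressure is therefore $T^2\xi^2/6+O(\mu^4\ln t)$.

The static term is

$$\frac{T}{12\pi}\int_0^1dx\,R^{3/2},\qquad R\equiv2(\mu^2-\tilde m^2)-2(1+2x^2)\xi^2 .$$

Differentiating twice and then setting $\mu^2-\tilde m^2=3\xi^2$ gives

$$\frac{T\xi}{12\pi}\int_0^1dx\left[\frac{6(1+2x^2)^2}{\sqrt{1-x^2}}-12(1+2x^2)\sqrt{1-x^2}\right]=\frac{T\xi}{12\pi}\left(\frac{27\pi}2-\frac{9\pi}2\right)=\frac34\,T\xi .$$

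Hence $h=t^2/3+3vt/4+O(\ln t)$. With $T_c^2=3(\mu^2-m^2)/\lambda$ and at fixed $0<T/T_c<1$,

$$v_c=v_0\sqrt{1-\frac{T^2}{T_c^2}}-\frac{\lambda T}{8\mu}+O(\lambda\ln\lambda).\tag{4.7}$$

The first term is the Ginzburg–Landau depairing velocity. The second is the leading fluctuation correction, of order $\sqrt\lambda$.

## 5. Entrainment and sound velocities

The currents of the two-fluid formalism follow from $\Psi(\beta,\partial\psi)$:

$$j^\mu=\frac{\partial\Psi}{\partial(\partial_\mu\psi)},\qquad T^\mu{}_\nu=j^\mu\partial_\nu\psi-\frac{\partial(\beta^\mu\Psi)}{\partial\beta^\nu}.\tag{5.1}$$

This takes the form used in Ref. [1] with

$$s=\frac S\gamma,\qquad s^\mu=sT\beta^\mu,\qquad \Theta_\nu=-\frac{1}{Ts}\frac{\partial\Psi}{\partial\beta^\nu}.$$

In the superfluid frame $\Theta^\mu=(\tau+v\Pi/S,\ \Pi/S,\ 0,\ 0)$, and thus

$$y\equiv\frac{\Theta\cdot\partial\psi}{\sigma}=\tau+\frac{v\Pi}{S},\qquad r^2\equiv c^2(y^2-\Theta^2)=\frac{c^2\Pi^2}{S^2}.\tag{5.2}$$

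Together with Eq. (3.1), this is a parametric representation of $\Psi$ in terms of Lorentz scalars, for all stable superflows.

Away from $v_c$ the parameters can be eliminated. Since $\beta\cdot\Theta=1$, a change of $\beta$ at fixed $\Theta$ leaves $\Psi$ stationary. A first-order correction to $\Psi$ is therefore the same at fixed $\Theta$ as at fixed $\beta$. We may thus insert the lowest-order relations $y=c^2\tau/(c^2-v^2)$ and $r=vy/c$ into both terms of Eq. (3.3):

$$\Psi\simeq P_0+\frac{\pi^2(y^2-r^2)^2}{90c^3}-\frac{4\pi^4a}{315c^6}\,(y^2-r^2)(5y^4+10y^2r^2+r^4).\tag{5.3}$$

The last term is the covariant $T^6$ contribution, which was not written out in Ref. [1].

Next, regard $\Psi$ as a function of $T,\mu,\sigma$. Then $j^\mu=n_nT\beta^\mu+n_s\partial^\mu\psi/\sigma$, with

$$n_n=\frac{\partial\Psi}{\partial\mu}=\frac1\mu\left[\frac{(1-v^2)\Pi}{v}-\tau S\right],\qquad n_s=\frac{\partial\Psi}{\partial\sigma}\simeq n .$$

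Solving for $\partial^\mu\psi=Bj^\mu+As^\mu$ gives the entrainment coefficient

$$A=-\frac1{n_s}\left[\frac{(1-v^2)\Pi}{vS}-\tau\right]\simeq-\frac{1-c^2}{n}\times\begin{cases}\dfrac{\tau}{c^2-v^2}&\Delta\gg\Delta_T,\\[2ex]\dfrac{3f_1}{8f_0\,c}\left(\dfrac\tau a\right)^{1/3}&\Delta\ll\Delta_T .\end{cases}\tag{5.4}$$

The pole of the low-temperature result is replaced by a finite value proportional to $T^{1/3}$.

For the sound modes we perturb $\beta^\mu$ by a plane wave of amplitude $\delta\beta^\mu$, and $\partial_\mu\psi$ by one of amplitude $k_\mu\phi$. Let $D_k\equiv k_\mu\,\partial/\partial(\partial_\mu\psi)$ and $\bar\partial_\nu\equiv\partial/\partial\beta^\nu$. Conservation of the currents (5.1) gives

$$\phi\,D_k^2\Psi+\delta\beta^\nu\bar\partial_\nu D_k\Psi=0,\qquad \delta\beta^\rho\,\bar\partial_\nu\bar\partial_\rho(k\cdot\beta\,\Psi)+(k\cdot\beta)\,\phi\,\bar\partial_\nu D_k\Psi=0 .\tag{5.5}$$

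We work in the superfluid frame. The large term $P_0$ enters only through $D_k^2P_0=(n/\sigma)(\omega^2/c^2-\mathbf k^2)$. Away from the first-sound cone we can therefore set $\phi=0$ at low temperature, as noted in Ref. [3].

The second equation then describes the phonon gas on a fixed condensate. It is equivalent to the linearization of

$$\partial_0S+\nabla\cdot(S\mathbf w)=0,\qquad \partial_0\Pi_i+\partial_j(\Pi_iw_j)+\partial_ip=0,\qquad \boldsymbol\Pi=\Pi\,\mathbf w/v .$$

With $\tilde\omega\equiv\omega-vk_x$ and $X\equiv(\delta\tau,\delta w_x,\delta w_\perp)$, this reads $\tilde\omega HX=NX$, where

$$H=\begin{pmatrix}p_{\tau\tau}&p_{\tau v}&0\\p_{\tau v}&p_{vv}&0\\0&0&\Pi/v\end{pmatrix},\qquad N=\begin{pmatrix}0&Sk_x&Sk_\perp\\Sk_x&2\Pi k_x&\Pi k_\perp\\Sk_\perp&\Pi k_\perp&0\end{pmatrix}.\tag{5.6}$$

The matrix $H$ is positive definite because $p$ is convex. We abbreviate

$$\alpha_1=p_{\tau\tau}p_{vv}-p_{\tau v}^2,\quad \alpha_2=Sp_{\tau v}-\Pi p_{\tau\tau},\quad \alpha_3=\frac v\Pi\left(S^2p_{vv}-2S\Pi p_{\tau v}+\Pi^2p_{\tau\tau}\right).\tag{5.7}$$

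Apart from a non-propagating root $\tilde\omega=0$, the determinant vanishes when

$$\alpha_1\tilde\omega^2+2\alpha_2\tilde\omega k_x-S^2k_x^2-\alpha_3k_\perp^2=0 .\tag{5.8}$$

To obtain the velocity $u$ in the normal-fluid frame, at an angle $\theta$ to the superflow, we substitute

$$(\tilde\omega,\,k_x,\,k_\perp)\propto\big(u/\gamma,\ \gamma(vu-\cos\theta),\ \sin\theta\big).$$

For $\Delta\gg\Delta_T$ we use the first term of Eq. (3.3) and find

$$u^2-1+\frac{(1-c^2)(u-v\cos\theta)^2}{c^2(1-v^2)}+\frac{2(1-v^2)\,u^2}{c^2-v^2}=0 .\tag{5.9}$$

This is the sound cone of a conformal fluid in the acoustic metric, as it must be for a gas of linear phonons. For $c^2=1/3$ it gives $u_2=\frac13+\frac29v\cos\theta+O(v^2)$. The formula of Ref. [2], reproduced as Eq. (11b) of Ref. [7], has $\frac19$ in place of $\frac29$.

The difference can be checked directly in the normal-fluid frame. For $\theta=0$, small $v$, and a fluctuation $v_n$ of the normal velocity, we have

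$$s\propto T^3[1+4(v-v_n)^2],\qquad \Theta^0=T(1-2vv_n),\qquad \Theta^x=T(3v_n-2v).$$

The equations $\partial_\mu s^\mu=0$ and $\partial_0\Theta^x+\partial_x\Theta^0=0$ become

$$(1+8uv)\,v_n=3u\,\frac{\delta T}T,\qquad (1+2uv)\,\frac{\delta T}T=(3u+2v)\,v_n ,$$

and yield $\frac29$. Omitting the products $vv_n$ in $s$ and $\Theta^0$ removes the terms $8uv$ and $2v$, and yields $\frac19$.

For $\Delta\ll\Delta_T$, and in particular at $v_c$, we insert Eq. (3.6). In units where $\bar p=\tau=\Delta_T=1$,

$$\alpha_1=\tfrac{40}9f_0f_2-4f_1^2,\qquad \alpha_2=\tfrac89f_0f_1,\qquad \alpha_3=\frac{8cf_0\,(8f_0f_2-7f_1^2)}{9f_1}.$$

Restoring the units and using $u\ll1$, we obtain

$$u_2\simeq\gamma^2\Delta_T\left[0.181\cos\theta+\sqrt{1.57\cos^2\theta+1.73\,\frac{c\sin^2\theta}{\gamma^2\Delta_T}}\;\right].\tag{5.10}$$

In the massless $\varphi^4$ model $\Delta_T=3^{-5/6}t^{2/3}$. Second sound then travels with velocity $0.86\,t^{2/3}$ downstream, $0.64\,t^{2/3}$ upstream, and $0.77\,t^{1/3}$ across the flow. These limits do not depend on $\lambda$ at leading order.

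Near $v=c$ and for $k_\perp\ll k_x$, first sound is slow as well, and we must keep $\phi$. A wave with $\omega\simeq ck_x$ changes $\sigma$ by $ck_x\phi$ and the relative velocity by $-(1-c^2)k_x\phi/\sigma$. It therefore changes $\Delta$ by $\delta c\equiv Gk_x\phi/\sigma$. As in Sec. 4, this is the dominant dependence of $p$ on $\partial\psi$.

With $e\equiv(0,1,0)$ and $\tilde\Delta\equiv\Delta+ck_\perp^2/(2k_x^2)$, Eqs. (5.5) reduce to

$$\tilde\omega\,H(X-e\,\delta c)=NX,\qquad (\tilde\omega-\tilde\Delta k_x)\,\delta c=\kappa k_x\;e\cdot H(X-e\,\delta c).\tag{5.11}$$

In terms of $Y\equiv\big(H(X-e\,\delta c),\ \delta c\big)$ this is

$$\tilde\omega\,Y=\begin{pmatrix}N&0\\0&\kappa k_x\end{pmatrix}\begin{pmatrix}H^{-1}&e\\e^T&\tilde\Delta/\kappa\end{pmatrix}Y .$$

The first matrix is symmetric. The second is positive definite if $\tilde\Delta>\kappa p_{vv}$, which by Eq. (4.1) holds whenever $\chi>0$. All frequencies are then real. At low temperature, a two-stream instability like that of Ref. [7] therefore cannot occur below $v_c$, in agreement with the general link between thermodynamic and dynamical stability [11,17].

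Along the axis we set $U=\tilde\omega/k_x$, so that the upstream velocity is $u\simeq\gamma^2U$. Eliminating $X$ from Eq. (5.11) gives

$$(U-\Delta)\,(\alpha_1U^2+2\alpha_2U-S^2)=\kappa\,(S^2p_{vv}+2\alpha_1\Pi\,U).\tag{5.12}$$

Let $U_+$ be the positive root of the quadratic factor. Subtract the right-hand side from the left. The difference is positive at $U=0$ if $\chi>0$, negative at $U=U_+$, and positive for large $U$. One upstream mode therefore always lies below $U_+$ and the other above.

For $\Delta\gg\Delta_T$ we have $U_+=(\sqrt3-1)\Delta<\Delta$, so the slower mode is the wave in the phonon gas. For $\Delta\ll\Delta_T$ we have $U_+=1.07\,\Delta_T\gg\Delta$, so the slower mode is the wave in the condensate, with

$$u\simeq\gamma^2(\Delta-\Delta_c).\tag{5.13}$$

The two sounds thus pass through an avoided crossing at $\Delta\sim\Delta_T$. This resembles the role reversal of Ref. [6], but it is driven by the superflow and occurs at arbitrarily low temperature. The mode that stops at $v_c$ is continuously connected to second sound, although it has by then become an oscillation of the condensate.
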